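\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{a4,amsmath,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\bfX}{\mathbf X}
\newcommand{\K}{\mathrm K}
\newcommand{\Kup}{\widehat{\mathrm K}}
\newcommand{\Klo}{\check{\mathrm K}}
\newcommand{\hR}{h^{\mathrm{Rok}}}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{A theorem of Brudno for all countable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37A35, 37B10, 68Q30}

\begin{abstract}
Brudno's theorem identifies the entropy of an ergodic subshift with the Kolmogorov complexity per letter of almost every word. Moriakov and Alpeev extended it to computable amenable groups. We remove computability without introducing an oracle: every countably infinite amenable group has an enumeration for which the theorem holds along all initial segments and along every tempered F{\o}lner sequence. For an arbitrary order on the group, we give a necessary and sufficient condition for the theorem to hold along a given tempered F{\o}lner sequence. We also treat non-amenable groups. Every countably infinite group has an enumeration along which, for free ergodic subshifts, the infimum of the complexity per letter over all recodings is the Rokhlin entropy.
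\end{abstract}

\maketitle

\section{Introduction}

Brudno \cite{Br} showed that almost every word $\omega$ of an ergodic subshift $\bfX$ over $\N$ satisfies
\[
\limsup_{n\to\infty}\frac{\K(\omega(1)\cdots\omega(n))}{n}=h(\bfX).
\]
Here $h(\bfX)$ is the Kolmogorov--Sinai entropy and $\K(w)$ is the length of a shortest program that prints $w$. To state this for a group $\Gamma$, one numbers the elements of $\Gamma$, reads the letters of $\omega$ on a finite set $F$ in the order of their numbers, and takes the complexity $\K(\omega,F)$ of the resulting word. With this definition, Moriakov \cite[Theorem 3.1]{Mo} proved the theorem for computable groups with a computable regular symmetric F{\o}lner monotiling; for $\Z^d$ see also \cite{FT}. Alpeev \cite[Theorem 1.2]{Al} obtained it for all computable amenable groups, along tempered F{\o}lner sequences with $\K(F_n)=o(|F_n|)$. Day \cite{Day} proved a version for random points of computable measures. In these results the decompressor uses the multiplication table of $\Gamma$. They therefore cover only countably many groups, while even the finitely generated solvable groups form an uncountable class. The table can be supplied as an oracle, but then the notion of complexity depends on the group.

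Our aim is to remove the hypotheses on the group. We prove that every countably infinite amenable group has an enumeration $g_1,g_2,\dots$ such that, for every ergodic subshift $\bfX$ and almost every $\omega$,
\[
\lim_{n\to\infty}\frac{\K(\omega(g_1)\cdots\omega(g_n))}{n}=h(\bfX).
\]
This is Brudno's formula in its original shape, with ordinary complexity and with all $n$. The same enumeration gives $\K(\omega,F_n)/|F_n|\to h(\bfX)$ along \emph{every} tempered F{\o}lner sequence, with no condition on the complexity or growth of the sets $F_n$. For a non-amenable group and a free ergodic subshift the formula survives in the following form: the infimum of the lower (or upper) limit over all injective block recodings of $\omega$ is the Rokhlin entropy.

We also determine exactly which orders of reading are allowed. Along a tempered F{\o}lner sequence, Brudno's theorem holds for all ergodic subshifts if and only if left multiplication by each group element, viewed as a partial permutation of the positions $1,\dots,|F_n|$, agrees outside $o(|F_n|)$ positions with a map of complexity $o(|F_n|)$. This criterion contains the theorems of Moriakov and Alpeev. The two qualifications in our main result are both needed: an arbitrary enumeration will not do (Example \ref{ex.bad}), and for a non-amenable group the infimum cannot be omitted (Corollary \ref{cor.nonam}).

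Section \ref{ss.erg} collects the facts on amenable groups and entropy. In Section \ref{ss.avg} we prove an auxiliary ergodic theorem. Section \ref{ss.kolm} fixes the conventions on complexity, Section \ref{ss.tame} introduces the condition on the order and gives examples, and Section \ref{ss.til} constructs the enumeration. The main results, Theorems \ref{thm.main} and \ref{thm.crit}, are stated and proved in Section \ref{s.brudno}.

Several ideas come from earlier work. Reading a group tile by tile goes back to the Peano--Hilbert scan of Lempel and Ziv \cite{LZ}, and Downarowicz, Oprocha, Wi\k{e}cek and Zhang \cite{DOWZ} built random orders on amenable groups in this way. We use the tilings of \cite{DHZ}. Our two estimates of complexity replace the frequency coding of \cite{Br,Mo} by prediction in a random order, a device due to Kieffer \cite{Ki}, and they resemble the sandwich argument of Algoet and Cover \cite{AC}. The passage to Rokhlin entropy rests on an inequality of Seward \cite{Se}. Nevo and Pogorzelski \cite{NP} used an infimum over generating partitions in a similar way, in their Shannon--McMillan--Breiman theorem along random sets. We do not claim that our enumeration is computable when the group is. For non-amenable groups we do not prove that the limit exists before the infimum is taken.

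\section{Preliminaries}

Throughout, $\Gamma$ is a countably infinite group with identity $e$, and $\gamma_1,\gamma_2,\dots$ is an auxiliary list of its elements. Logarithms are to base $2$. We write $[N]=\{1,\dots,N\}$, and $\E_{g\in F}$ for the average over a nonempty finite set $F$. The binary entropy function is denoted by $H_2$. For $\delta\le1/2$, the set $[N]$ has at most $2^{H_2(\delta)N}$ subsets of size at most $\delta N$.

\subsection{Amenable groups and entropy}\label{ss.erg}

A sequence $(F_n)$ of nonempty finite subsets of $\Gamma$ is a \textbf{F{\o}lner sequence} if $|sF_n\triangle F_n|=o(|F_n|)$ for every $s\in\Gamma$, and $\Gamma$ is \textbf{amenable} if there is one. In that case $|F_n|\to\infty$, and for every finite $S$ all but $o(|F_n|)$ elements $g\in F_n$ satisfy $Sg\subseteq F_n$. The sequence is \textbf{tempered} if $|\bigcup_{j<n}F_j^{-1}F_n|\le C|F_n|$ for some $C$ and all $n$.

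In an arbitrary group, we call a sequence $(F_n)$ with $|F_n|\to\infty$ \textbf{good} if it has the following two properties.
\begin{enumerate}[(G1)]
\item For every ergodic probability-preserving system $(X,\mu,\Gamma)$ and every $f\in L^\infty(\mu)$, we have $\E_{g\in F_n}f(gx)\to\int f\,d\mu$ almost everywhere.
\item For every $\eps>0$, the sum of $2^{-\eps|F|}$ over the distinct sets $F$ occurring in the sequence is finite.
\end{enumerate}

\begin{prop}\label{pr.temp}
Every tempered F{\o}lner sequence is good.
\end{prop}
\begin{proof}
Property (G1) is Lindenstrauss's ergodic theorem \cite{Li}. For (G2), it suffices to show that the family $\mathcal F_m$ of terms of size $m$ has at most $2^{o(m)}$ members. Let $n$ be the last index with $|F_n|=m$, and put $U=\bigcup_{j\le n}F_j$. By temperedness, $|U|\le(C+1)m$.

Fix $0<\delta<1/2$ and a finite set $S$ with $(1-\delta)^{|S|}\le\delta$. Including each group element independently with probability $\delta$, we find $Y\subseteq\Gamma$ such that
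\[
U_0=\{g\in U: g\in Y\text{ or }Sg\cap Y=\varnothing\}
\]
has at most $2\delta|U|$ elements. For $g\in U\setminus U_0$ choose $s_g\in S$ with $s_gg\in Y$. A set $F\in\mathcal F_m$ is determined by $F\cap U_0$, which determines $F\cap Y$, together with
\[
\{g\in U\setminus U_0:\one_F(g)\ne\one_F(s_gg)\}\subseteq\bigcup_{s\in S}(F\triangle s^{-1}F).
\]
For large $m$ the last set has at most $\delta m\le\delta|U|$ elements. Hence $\log|\mathcal F_m|\le(2\delta+H_2(\delta))(C+1)m$, and $\delta$ is arbitrary.
\end{proof}

For a finite alphabet $\Lambda$, the group acts on $\Lambda^\Gamma$ by $(g\omega)(x)=\omega(xg)$. An \textbf{ergodic subshift} is a system $\bfX=(X,\mu,\Gamma)$ in which $X\subseteq\Lambda^\Gamma$ is closed and invariant and $\mu$ is an ergodic invariant probability measure. Only $\mu$ will matter, so we may take $X=\Lambda^\Gamma$. The system is \textbf{free} if almost every point has trivial stabilizer.

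Let $\alpha$ be the partition according to the letter $\omega(e)$, and let $\alpha^P$ be the $\sigma$-algebra generated by the coordinates in $P\subseteq\Gamma$. If $\Gamma$ is amenable, the \textbf{Kolmogorov--Sinai entropy} is $h(\bfX)=\lim H_\mu(\alpha^{F_n})/|F_n|$ along any F{\o}lner sequence. For any $\Gamma$, the \textbf{Rokhlin entropy} $\hR(\bfX)$ is the infimum of the Shannon entropies of the countable generating partitions.

Let $\theta=(\theta_g)_{g\in\Gamma}$ be independent uniform variables in $[0,1]$, and put $P=\{g:\theta_g<\theta_e\}$. Define
\[
h^*(\mu)=\E_\theta H_\mu(\alpha\mid\alpha^P),\qquad
h^*_S(\mu)=\E_\theta H_\mu(\alpha\mid\alpha^{P\cap S}).
\]
By martingale convergence, $h^*(\mu)$ is the infimum of $h_S^*(\mu)$ over finite sets $S\subseteq\Gamma\setminus\{e\}$. We use two known results.

\begin{thm}\label{thm.KS}
Let $\bfX$ be an ergodic subshift.
\begin{enumerate}[a)]
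\item \textup{(Kieffer \cite[Theorem 3]{Ki})} If $\Gamma$ is amenable, then $h^*(\mu)=h(\bfX)$.
\item \textup{(Seward \cite[Theorem 1.4]{Se})} If $\bfX$ is free, then $h^*(\mu)\ge\hR(\bfX)$.
\end{enumerate}
\end{thm}

\subsection{Averaging along a sequence of group elements}\label{ss.avg}

To read a word one letter at a time, we need a good sequence that grows by one element at a time. This section provides such a sequence.

Given a probability-preserving system, put $U_gf(x)=f(gx)$ and $A_F=\E_{g\in F}U_g$. Note that $U_gU_h=U_{hg}$. All norms below refer to $L^2$. We begin with a case of Rota's theorem \cite{Ro}.

\begin{lemma}\label{lem.rota}
Let $B_1,B_2,\dots$ be nonempty finite subsets of $\Gamma$, and let
\[
R_l=(A_{B_l}\cdots A_{B_1})^*(A_{B_l}\cdots A_{B_1}).
\]
For every $f\in L^2$, the sequence $R_lf$ converges almost everywhere and $\|\sup_l|R_lf|\|\le2\|f\|$.
\end{lemma}
\begin{proof}
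Take $x$ with law $\mu$ and $b_j$ uniform in $B_j$, all independent, and put $x_l=(b_1\cdots b_l)^{-1}x$. The variables
\[
\E[f(x)\mid x_l,b_{l+1},b_{l+2},\dots]=(A_{B_l}\cdots A_{B_1}f)(x_l)
\]
form a reversed martingale, and their conditional expectations given $x$ are $R_lf(x)$. Apply Doob's inequality and convergence theorem, followed by conditional dominated convergence.
\end{proof}

The next lemma supplies a substitute for F{\o}lner sets in any group.

\begin{lemma}\label{lem.inv}
For every finite $S\subseteq\Gamma$ and $\eps>0$ there is a finite set $T$ such that, in every system, $\|A_TU_s-A_T\|\le\eps$ for all $s\in S$.
\end{lemma}
\begin{proof}
We may assume $e\in S$. Write $\rho(g)=U_g^*$ and $\rho(F)=A_F^*$, so that $\rho$ is a unitary representation.

Let $T_0=\{e\}$. Given $T_{j-1}$, list the products $st$, for $(s,t)\in S\times T_{j-1}$, with repetitions as $z_1,\dots,z_m$. Choose $u_i,v_i$ so that the $3m$ sets
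\[
T_{j-1}u_i,\qquad T_{j-1}v_i,\qquad T_{j-1}u_iz_iv_i\qquad(i\le m)
\]
are pairwise disjoint. This can be done successively in $i$. First choose $u_i$ so that $T_{j-1}u_i$ misses the earlier sets and $T_{j-1}u_iz_i$ misses $T_{j-1}$. The remaining conditions then exclude finitely many $v_i$. Let $B_j$ consist of the $3m$ elements $u_i,v_i,u_iz_iv_i$, and let $T_j=T_{j-1}B_j$. Then $\rho(T_j)=\rho(T_{j-1})\rho(B_j)$.

Fix $r$ and a unit vector $\xi_r$, and define $\xi_{j-1}=\rho(B_j)\xi_j$ for $j=r,\dots,1$. For some $j$ we have $\|\xi_j\|^2-\|\xi_{j-1}\|^2\le1/r$. With $d(b)=\|\rho(b)\xi_j-\xi_{j-1}\|$, this says that $\E_{b\in B_j}d(b)^2\le1/r$. Moreover,
\begin{align*}
\|\rho(z_i)\xi_{j-1}-\xi_j\|
&\le\|\xi_{j-1}-\rho(v_i)\xi_j\|+\|\rho(u_iz_iv_i)\xi_j-\rho(u_i)\xi_j\|\\
&\le d(v_i)+d(u_iz_iv_i)+d(u_i).
\end{align*}
Average over $i$ and use $\rho(T_{j-1})\xi_{j-1}=\xi_0$. This gives $\sum_{s\in S}\|\rho(s)\xi_0-\xi_j\|\le3|S|/\sqrt r$. Since $e\in S$, it follows that $\|\rho(s)\xi_0-\xi_0\|\le3|S|/\sqrt r$ for all $s\in S$. As $\xi_0=\rho(T_r)\xi_r$, the set $T=T_r$ works for large $r$.
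\end{proof}

\begin{lemma}\label{lem.max}
There is a constant $\kappa=\kappa(\Gamma)$ with the following property. For all nonempty finite sets $T,L\subseteq\Gamma$ and every $N$, there are $c_1,\dots,c_N$ such that $L,Tc_1,\dots,Tc_N$ are pairwise disjoint and, in every system,
\[
\Bigl\|\max_{m\le N}\frac1m\sum_{i\le m}|U_{c_i}f|\Bigr\|\le\kappa\|f\|\qquad(f\in L^2).
\]
\end{lemma}
\begin{proof}
Replacing all $c_i$ by $c_ib$ preserves the inequality and the disjointness of the sets $Tc_i$, so we can ignore $L$. The sets $Tc$ and $Tc'$ are disjoint exactly when $c'c^{-1}\notin W:=T^{-1}T$. There are three cases.

\emph{Case 1: the orders of the elements of $\Gamma$ have no finite bound.} There is $a$ with $a^i\notin W$ for $0<i<N$. Indeed, take a high power of an element of infinite order, or, in a torsion group, an element whose order exceeds $N$ times every order occurring in $W$. Put $c_i=a^i$. The dominated ergodic theorem gives $\kappa=2$.

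\emph{Case 2: the orders are bounded and $\Gamma$ has an infinite abelian subgroup.} Then $\Gamma$ contains an infinite vector space over $\mathbb F_p$ for some prime $p$. Choose subspaces $V_0\subset V_1\subset\cdots$ with $|V_l|=p^l$ and $V_l\cap W=\{e\}$, and list their union so that every $V_l$ is an initial segment. The averages in the lemma are at most $p\sup_lA_{V_l}|f|$. The $A_{V_l}$ are conditional expectations onto decreasing $\sigma$-algebras, so Doob's inequality gives $\kappa=2p$.

\emph{Case 3: $\Gamma$ has no infinite abelian subgroup.} Every increasing chain of abelian subgroups then terminates. Choose $Z$ maximal among the abelian subgroups with infinite centralizer, and call its centralizer $H$. The group $Z$ is finite. By maximality, every $y\in H\setminus Z$ has finite centralizer in $H$. We may assume $Z\subseteq T$.

Starting from $Q_0=\{e\}$, we choose $h_1,h_2,\dots\in H$ and put
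\[
Q_{l+1}=Q_l\cup Q_lh_{l+1},\qquad D_l=Q_lh_{l+1}Q_l^{-1}.
\]
We require of $h=h_{l+1}$ that
\begin{enumerate}[(i)]
\item $TQ_lh$ misses $TQ_l$, and $TD_l$ misses $T(D_0\cup\dots\cup D_{l-1})$;
\item the sets $Tqhr^{-1}$, for $(q,r)\in Q_l^2$, are pairwise disjoint.
\end{enumerate}
Condition (i) excludes finitely many $h$, and by induction it makes the sets $Tq$, $q\in Q_l$, pairwise disjoint. For (ii), suppose that $tqhr^{-1}=t'q'hr'^{-1}$ with $t,t'\in T$. If $r=r'$, then $q=q'$. If $r\ne r'$, then $y=r^{-1}r'$ is not in $Z$, since otherwise $r'=yr\in Tr\cap Tr'$. The equation becomes $hyh^{-1}=(tq)^{-1}t'q'$, which has finitely many solutions $h\in H$. So a suitable $h$ exists.

Now list $D_0,D_1,\dots$ consecutively. Since $|D_l|=4^l$, the averages in the lemma are at most $\frac{16}3\sup_lA_{D_l}|f|$. Apply Lemma \ref{lem.rota} with $B_j=\{e,h_j\}$. On nonnegative functions,
\[
R_{l+1}=\tfrac14A_{Q_l}^*\bigl(2+U_{h_{l+1}}+U_{h_{l+1}}^*\bigr)A_{Q_l}\ge\tfrac14A_{D_l}.
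\]
Hence $\kappa=128/3$ works.
\end{proof}

\begin{prop}\label{pr.seq}
There are distinct elements $t_1,t_2,\dots$ of $\Gamma$ such that the sets $I_n=\{t_1,\dots,t_n\}$ form a good sequence. If $\Gamma$ is amenable, this can be taken to be a F{\o}lner sequence.
\end{prop}
\begin{proof}
We choose finite sets $T_k$ and lists $C_k=(c_{k,1},\dots,c_{k,N_k})$ in the order $T_1,T_2,C_1,T_3,C_2,\dots$, as follows.

Let $S_k$ be the set of products of at most $k+1$ factors, each of which is one of $\gamma_1,\dots,\gamma_k$, an element of some $T_j$ with $j<k$, an element of some $C_j$ with $j\le k-2$, or the inverse of one of these. Put $\eps_k=2^{-k}/|S_k|$. By Lemma \ref{lem.inv}, choose $T_k$ so that $A_k=A_{T_k}$ satisfies
\begin{equation}\label{eq.inv}
\|A_kU_s-A_k\|\le\eps_k\qquad(s\in S_k).
\end{equation}
If $\Gamma$ is amenable, we instead require $|sT_k\triangle T_k|\le\eps_k|T_k|$ for $s\in S_k$, which implies \eqref{eq.inv}. Obtain $C_k$ from Lemma \ref{lem.max} with $T=T_k$ and $N_k=k|T_{k+1}|$, making $T_kC_k$ disjoint from all earlier sets $T_jC_j$.

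The sequence $(t_i)$ lists the blocks $T_kc_{k,1},\dots,T_kc_{k,N_k}$, for $k=1,2,\dots$ in turn. An initial segment $I_n$ that ends in stage $k\ge2$ consists of complete blocks and at most $|T_k|\le n/(k-1)$ further elements. This gives the F{\o}lner property in the amenable case. Property (G2) is clear. For (G1), it is enough to show that for an ergodic system and a bounded $f$ of mean zero,
\begin{equation}\label{eq.Z}
Z_k:=\max_{m\le N_k}\Bigl|\frac1m\sum_{i\le m}U_{c_{k,i}}A_kf\Bigr|\longrightarrow0\quad\text{a.e.}
\end{equation}
Indeed, the average of $f$ over the complete blocks of $I_n$ in stage $j$ has modulus at most $Z_j$, and each fixed stage has vanishing weight as $n\to\infty$.

Put $V_k=A_k^*A_k$. We first show that $V_kf\to0$ a.e. The functions $U_s\varphi-\varphi$ span a dense subspace of the functions of mean zero, so \eqref{eq.inv} gives $\|V_kf\|\le\|A_kf\|\to0$. It also gives $\|A_kA_{k-1}\cdots A_1-A_k\|\le\eps_k$. Thus $\|R_k-V_k\|\le2\eps_k$, where $R_k$ is the operator of Lemma \ref{lem.rota} for the sets $T_k$. These errors are summable, so $V_kf$ converges a.e., necessarily to zero.

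Next put $\Delta_k=A_k-V_{k+2}$. Its adjoint is a difference of two averages of operators $U_g$ with $g\in S_{k+3}$. For $l\ge k+3$ and such $g$, \eqref{eq.inv} yields $\|\Delta_lU_g-\Delta_l\|\le2\eps_l$. Hence $\|\Delta_l\Delta_k^*\|\le4\cdot2^{-l}$ for $l\ge k+3$, while always $\|\Delta_l\Delta_k^*\|\le4$. The symmetric matrix $(\|\Delta_l\Delta_k^*\|)$ therefore has row sums at most $24$. By Schur's test, $\|\sum_k\Delta_k^*f_k\|^2\le24\sum_k\|f_k\|^2$ for every finite family $(f_k)$. By duality,
\begin{equation}\label{eq.sq}
\sum_k\|\Delta_kf\|^2\le24\|f\|^2.
\end{equation}

Finally,
\[
Z_k\le\max_{m\le N_k}\frac1m\sum_{i\le m}|U_{c_{k,i}}\Delta_kf|
+\sum_{c\in C_k}|(U_c-1)V_{k+2}f|+|V_{k+2}f|.
\]
The norms of the first term are square summable, by Lemma \ref{lem.max} and \eqref{eq.sq}. Since $C_k^{-1}\subseteq S_{k+2}$, the adjoint of \eqref{eq.inv} bounds the norm of the second term by $N_k\eps_{k+2}\|f\|\le2^{-k}\|f\|$. So all three terms tend to zero a.e., which proves \eqref{eq.Z}.
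\end{proof}

\subsection{Kolmogorov complexity}\label{ss.kolm}

We write $\K$ for plain Kolmogorov complexity, without an oracle. It applies to words, integers and maps $[N]\to[N]$ through their standard binary encodings. We need the following elementary facts; see \cite{SUV}.
\begin{enumerate}[(K1)]
\item At most $2^j$ objects of a given kind have complexity $j$. Words of length $N$ over a fixed alphabet have complexity $O(N)$.
\item For a fixed partial computable function $\Phi$,
\[
\K(\Phi(x,d_1,\dots,d_r))\le\K(x)+2\sum_i\K(d_i)+O(1).
\]
In particular, if an algorithm prints a list on input $d_1,\dots,d_r$, its $m$-th entry has complexity at most $\log m+2\sum_i\K(d_i)+O(1)$.
\item For fixed $r$ and rational $\delta\le1/2$, a word in $\{0,\dots,r\}^N$ with at most $\delta N$ nonzero letters has complexity at most $(H_2(\delta)+\delta\log r)N+O(\log N)$.
\end{enumerate}
Any fixed finite table can be built into an algorithm at cost $O(1)$.

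Let $\prec$ be a linear order on $\Gamma$. For $F=\{f_1\prec\dots\prec f_N\}$ and $\omega\in\Lambda^\Gamma$, put
\[
\omega_F=\omega(f_1)\cdots\omega(f_N),\qquad\K(\omega,F)=\K(\omega_F).
\]
An enumeration $g_1,g_2,\dots$ of $\Gamma$, always without repetitions, defines the order $g_1\prec g_2\prec\cdots$. For such orders $\K(\omega,F)$ is the complexity used in \cite{Mo}. Given $(F_n)$, the \textbf{upper} and \textbf{lower asymptotic complexities} are
\[
\Kup(\omega)=\limsup_{n\to\infty}\frac{\K(\omega,F_n)}{|F_n|},\qquad
\Klo(\omega)=\liminf_{n\to\infty}\frac{\K(\omega,F_n)}{|F_n|}.
\]

\subsection{Tame sequences}\label{ss.tame}

Let $F=\{f_1\prec\dots\prec f_N\}$. A map $p:[N]\to[N]$ \textbf{represents} $s\in\Gamma$ at the position $i$ if $f_{p(i)}=sf_i$. We call a sequence $(F_n)$ with $|F_n|\to\infty$ \textbf{tame} for $\prec$ if the following holds. For every $s\in\Gamma$, every $\eps>0$ and all large $n$, there is a map $p$ with $\K(p)\le\eps|F_n|$ that represents $s$ at all but at most $\eps|F_n|$ positions of $F_n$.

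A tame sequence is necessarily a F{\o}lner sequence. The first example accounts for the earlier results.

\begin{exa}\label{ex.comp}
Suppose that the multiplication of $\Gamma$ is computable in a given enumeration, and that $(F_n)$ is a F{\o}lner sequence with $\K(F_n)=o(|F_n|)$. Such sequences are called \emph{modest} in \cite{Al}. They include those of \cite[Theorem 3.1]{Mo}, for which $\K(F_n)\le\log n+O(1)=o(|F_n|)$. From $F_n$ one computes a map representing $s$ wherever $sf_i\in F_n$, so the sequence is tame. The complexity in \cite{Al} also includes a description of $F_n$, which changes it by $o(|F_n|)$ only.
\end{exa}

\begin{exa}
If $\prec$ is left-invariant, every F{\o}lner sequence is tame. The partial map induced by $s$ on the positions of $F_n$ is increasing, so it is determined by its domain and its image. Both have complements of size $o(|F_n|)$, and (K3) applies. This covers every left-orderable amenable group, whatever its word problem.
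\end{exa}

\begin{exa}
For \emph{every} enumeration of an amenable group, some tempered F{\o}lner sequence is tame. Given $F_1,\dots,F_{n-1}$, choose a finite set $T$ with
\[
\Bigl|\bigcup_{j<n}F_j^{-1}T\Bigr|\le2|T|,\qquad|\gamma_iT\triangle T|\le|T|/n\quad(i\le n).
\]
Infinitely many $c\in\Gamma$ induce the same order on $T$ through $t\mapsto tc$. Among them we can find $c_1,c_2,\dots$ such that $Tc_i$ entirely precedes $Tc_{i+1}$. Let $F_n=Tc_1\cup\dots\cup Tc_m$. Repeating one fixed table $m$ times represents $\gamma_i$, for $i\le n$, at all but $|F_n|/n$ positions. The resulting maps have complexity $O(\log m)$, which is below $|F_n|/n$ when $m$ is large enough.
\end{exa}

\begin{exa}\label{ex.bad}
For every F{\o}lner sequence there is an enumeration for which it is not tame. Fix $s\ne e$ and suppose that a finite set $L$ has already been listed. Take $n$ very large, put $N=|F_n|$, and list $F_n\setminus L$ next in a uniformly random order. This set contains at least $N/4$ disjoint pairs $\{g,sg\}$. A map that represents $s$ at all but $N/8$ positions must send the position of $g$ to that of $sg$ for $\lceil N/8\rceil$ of these pairs. For a fixed map and fixed pairs, this has probability at most $(N/2)^{-N/8}$. There are at most $2^N$ choices of pairs and at most $2^{N/8+1}$ maps of complexity at most $N/8$. So for some order no such map exists. Fix that order, append the first unlisted $\gamma_k$, and repeat.
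\end{exa}

\subsection{Tilings and the enumeration}\label{ss.til}

We use the following part of a theorem of Downarowicz, Huczek and Zhang \cite[Theorem 5.2]{DHZ}.

\begin{thm}\label{thm.til}
If $\Gamma$ is amenable, there are partitions $\cT_1,\cT_2,\dots$ of $\Gamma$ into finite sets, called tiles, such that
\begin{enumerate}[a)]
\item for each $j$, the tiles of $\cT_j$ are right translates of finitely many sets;
\item every tile of $\cT_{j+1}$ is a union of tiles of $\cT_j$;
\item $\max_{T\in\cT_j}|sT\triangle T|/|T|\to0$ as $j\to\infty$, for every $s\in\Gamma$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm.enum}
The group $\Gamma$ has an enumeration $g_1,g_2,\dots$ whose initial segments $G_n=\{g_1,\dots,g_n\}$ form a good sequence. If $\Gamma$ is amenable, it can be chosen so that, in addition, $(G_n)$ is a F{\o}lner sequence and every F{\o}lner sequence is tame.
\end{thm}
\begin{proof}
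Take $(I_n)$ from Proposition \ref{pr.seq}. Suppose that finite sets $E_1\subseteq E_2\subseteq\cdots$ exhaust $\Gamma$ and satisfy
\begin{equation}\label{eq.E}
I_i\subseteq E_i,\qquad|E_i|/i\to1,
\end{equation}
and that every $E_i$ is an initial segment of the enumeration. If $|E_i|\le n<|E_{i+1}|$, then $I_i\subseteq G_n\cap I_n$ and $n=(1+o(1))i$. So $|G_n\triangle I_n|=o(n)$. It follows that $(G_n)$ is good, and that it is a F{\o}lner sequence if $(I_n)$ is. The choice $E_i=I_i\cup\{\gamma_j:j\le\sqrt i\}$ proves the first assertion. From now on let $\Gamma$ be amenable.

\emph{Ordering the tiles.} The \emph{type} of an ordered set $(x_1,\dots,x_d)$ in $\Gamma$ is the tuple $(x_1x_1^{-1},\dots,x_dx_1^{-1})$. It is invariant under right translation, and it determines all relations $sx_i=x_{i'}$. Take the tilings of Theorem \ref{thm.til}. All possible orderings of the tiles of $\cT_j$ give a finite number $r_j$ of types. By c), the minimal size of a tile of $\cT_j$ tends to infinity. Passing to a subsequence, we may assume that all tiles have at least two elements and that
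\begin{equation}\label{eq.delta}
\delta_j:=\frac{2r_j}{\min_{T\in\cT_{j+1}}|T|}\le\frac12,\qquad
H_2(\delta_j)+\delta_j\log(r_j+1)\le\frac1j.
\end{equation}
Order each tile of $\cT_1$ arbitrarily. Order each tile of $\cT_{j+1}$ by listing its subtiles from $\cT_j$ one after another, each in its own order, with subtiles of the same type next to each other. A tile of $\cT_{j+1}$ thus consists of at most $r_j$ \emph{runs} of subtiles of equal type.

\emph{The enumeration.} The set $D_j=\bigcup_{T\in\cT_j}TT^{-1}$ is finite, and the tile of $\cT_j$ containing $g$ lies in $D_jg$. Let $E_{i,j}$ be the union of the tiles of $\cT_j$ that meet $I_i\cup\{\gamma_1,\dots,\gamma_j\}$. These sets increase in both indices. Since $(I_i)$ is a F{\o}lner sequence, $|E_{i,j}|/i\to1$ for each fixed $j$. So we can choose a nondecreasing sequence $j(i)\to\infty$ for which $E_i=E_{i,j(i)}$ satisfies \eqref{eq.E}.

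At step $i$, go through the tiles of $\cT_{j(i)}$ in $E_i$ one after another, each in its own order, and list the elements that have not been listed before. Once $j(i-1)\ge l$, both $E_{i-1}$ and $E_i$ are unions of tiles of $\cT_l$. Therefore, for every $l$, all but finitely many tiles of $\cT_l$ appear as intervals of the enumeration, each in its own order.

\emph{Tameness.} Let $(F_n)$ be any F{\o}lner sequence. Fix $s$ and $j$, and put $N=|F_n|$. Consider the tiles of $\cT_{j+1}$ that lie in $F_n$ and appear as intervals in their own order. They cover all but $o(N)$ elements of $F_n$, because $D_{j+1}g\subseteq F_n$ for all but $o(N)$ elements $g\in F_n$. Each of them occupies consecutive positions of $F_n$.

Form a word of length $N$ as follows. For each run in these tiles, write its type at its first position and an end mark at its last position. Write $0$ elsewhere. This word has at most $\delta_jN$ nonzero letters. By (K3) and \eqref{eq.delta}, its complexity is at most $N/j+O(\log N)$.

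From this word, and from a finite table recording the action of $s$ within each of the $r_j$ types, one computes a map $p:[N]\to[N]$ with the following property. It represents $s$ at the position of $g$ whenever $g$ and $sg$ lie in the same subtile of one of the runs. Hence $\K(p)\le N/j+O(\log N)$, and $p$ fails to represent $s$ at no more than
\[
N\max_{T\in\cT_j}\frac{|sT\triangle T|}{|T|}+o(N)
\]
positions. Since $j$ is arbitrary, $(F_n)$ is tame.
\end{proof}

\section{A theorem of Brudno}\label{s.brudno}

By a \textbf{recoding} we mean an injective, continuous, equivariant map $\phi:\Lambda^\Gamma\to[m]^\Gamma$, for some $m$. Such a map is given by a finite local rule, so there are countably many recodings. Our main result is the following.

\begin{thm}\label{thm.main}
Every countably infinite group $\Gamma$ has an enumeration $g_1,g_2,\dots$ such that the following hold for every ergodic subshift $\bfX=(X,\mu,\Gamma)$.
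\begin{enumerate}[a)]
\item If $\Gamma$ is amenable, then for $\mu$-a.e. $\omega$
\[
\lim_{n\to\infty}\frac{\K(\omega(g_1)\cdots\omega(g_n))}{n}=h(\bfX).
\]
\item If $\Gamma$ is amenable and $(F_n)$ is any tempered F{\o}lner sequence, then for $\mu$-a.e. $\omega$
\[
\lim_{n\to\infty}\frac{\K(\omega,F_n)}{|F_n|}=h(\bfX).
\]
\item If $\bfX$ is free, then for $\mu$-a.e. $\omega$
\[
\inf_\phi\Klo(\phi\omega)=\inf_\phi\Kup(\phi\omega)=\hR(\bfX),
\]
where $\phi$ ranges over all recodings and the complexities are taken along the sets $\{g_1,\dots,g_n\}$.
\end{enumerate}
\end{thm}

Assertions a) and b) will follow from a criterion that applies to every order. For $s\in\Gamma$, let $\mu_s$ be the law of the configuration
\[
\omega(g)=(\xi(g),\xi(sg))\qquad(g\in\Gamma),
\]
where the $\xi(g)$ are independent fair bits. The map $\xi\mapsto\omega$ is injective and equivariant, so $\mu_s$ is isomorphic to the uniform Bernoulli shift on two letters.

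\begin{thm}\label{thm.crit}
Let $\Gamma$ be amenable, let $\prec$ be any linear order on $\Gamma$, and let $(F_n)$ be a good sequence, for instance a tempered F{\o}lner sequence. The following are equivalent.
\begin{enumerate}[(i)]
\item The sequence $(F_n)$ is tame for $\prec$.
\item For every ergodic subshift, $\Klo(\omega)=\Kup(\omega)=h(\bfX)$ almost everywhere.
\item For every $s\in\Gamma$, we have $\Kup(\omega)\le1$ for $\mu_s$-a.e. $\omega$.
\end{enumerate}
\end{thm}

By Example \ref{ex.comp}, the implication (i)$\Rightarrow$(ii) contains \cite[Theorem 3.1]{Mo} and \cite[Theorem 1.2]{Al}. We prove the lower bound in Part A, the upper bound in Part B and the necessity of tameness in Part C. In these three parts the group and the order are arbitrary. Part D completes the proofs.

\subsection{Part A: the lower bound}

\begin{thm}\label{thm.low}
Along a good sequence, $\Klo(\omega)\ge h^*(\mu)$ almost everywhere, for every ergodic subshift.
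\end{thm}
\begin{proof}
Put $P_g=\{x:\theta_x<\theta_g\}$. Let $r_g(\theta,\omega)$ be the conditional $\mu$-probability of the observed letter $\omega(g)$, given the coordinates in $P_g$. Taking the upper limit of the conditional probabilities given $P_g\cap\{\gamma_1g,\dots,\gamma_mg\}$, as $m\to\infty$, gives a version that is jointly measurable. Define
\[
\varphi(\omega)=-\E_\theta\log r_e(\theta,\omega)\ge0.
\]
Then $\int\varphi\,d\mu=h^*(\mu)$. By invariance of $\mu$ and of the law of $\theta$, we have $-\E_\theta\log r_g(\theta,\omega)=\varphi(g\omega)$.

Fix a set $F$ of size $N$, a pattern $w\in\Lambda^F$, and $\theta$ with distinct coordinates. The function
\[
\chi_g(\omega)=\one_{\{\omega(g)=w(g)\}}/r_g(\theta,\omega)
\]
is measurable with respect to $\alpha^{P_g\cup\{g\}}$, and its conditional expectation given $\alpha^{P_g}$ is at most $1$. If $\theta_{g'}<\theta_g$, then $\chi_{g'}$ is $\alpha^{P_g}$-measurable. Removing the factors in decreasing order of $\theta_g$, we obtain $\int\prod_{g\in F}\chi_g\,d\mu\le1$. Averaging over $\theta$ and applying Jensen's inequality gives
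\[
\int_{\{\omega|_F=w\}}2^{\sum_{g\in F}\varphi(g\omega)}\,d\mu\le1.
\]
Apply Markov's inequality on each of these cylinders. By (K1),
\[
\mu\Bigl\{\omega:\K(\omega,F)\le\sum_{g\in F}\varphi(g\omega)-\eps N\Bigr\}
\le2^{-\eps N}\sum_{w\in\Lambda^N}2^{-\K(w)}=O(N2^{-\eps N}).
\]
By (G2) and the Borel--Cantelli lemma, almost every $\omega$ belongs to this event for only finitely many of the sets $F_n$. Each set occurs finitely often, since $|F_n|\to\infty$. Thus (G1) gives
\[
\Klo(\omega)\ge\int\min(\varphi,M)\,d\mu-\eps\quad\text{a.e.}
\]
for every $M$ and $\eps$. Let $M\to\infty$ and $\eps\to0$.
\end{proof}

\subsection{Part B: the upper bound}

\begin{thm}\label{thm.up}
Along a good sequence, $\Kup(\omega)\le H_\mu(\alpha)$ almost everywhere, for every ergodic subshift. If the sequence is also tame, then $\Kup(\omega)\le h^*(\mu)$ almost everywhere.
\end{thm}
\begin{proof}
Fix $\eps>0$ and a finite set $S\subseteq\Gamma\setminus\{e\}$. We show that $\Kup(\omega)\le h^*_S(\mu)+2\eps$ a.e., provided that the sequence is tame or $S$ is empty. Both assertions follow, since $h_\varnothing^*(\mu)=H_\mu(\alpha)$.

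For each $J\subseteq S$ and $v\in\Lambda^J$, choose a probability vector $q(\cdot\mid v)$ on $\Lambda$ with positive rational entries. When the pattern $v$ has positive measure, we require that
\[
q(a\mid v)\ge2^{-\eps}\mu\bigl(\omega(e)=a\bigm|\omega|_J=v\bigr)\qquad(a\in\Lambda).
\]
These vectors form a finite table. Let $L$ be the largest value of $-\log q$, and put
\[
\psi(\omega)=-\E_\theta\log q\bigl(\omega(e)\bigm|\omega|_{P\cap S}\bigr).
\]
Then $0\le\psi\le L$ and $\int\psi\,d\mu\le h_S^*(\mu)+\eps$.

Choose $\delta>0$ with $\delta|S|(L+2)\le\eps$. For large $n$, write $F_n=\{f_1\prec\dots\prec f_N\}$. For each $s\in S$ take a map $p_s$ with $\K(p_s)\le\delta N$ that represents $s$ at all but $\delta N$ positions. For a linear order $\lhd$ on $[N]$, put $J_i=\{s\in S:p_s(i)\lhd i\}$ and
\[
q_\lhd(w)=\prod_{i=1}^Nq\bigl(w_i\bigm|(w_{p_s(i)})_{s\in J_i}\bigr)\qquad(w\in\Lambda^N).
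\]
This is a probability distribution, since it generates the letters successively in the order $\lhd$. Let $\bar q$ be the average of the $q_\lhd$ over all $N!$ orders. It has rational values and can be computed from $N$ and the maps $p_s$. If the words are listed in decreasing order of $\bar q$, the word $w$ has number at most $1/\bar q(w)$. By (K2),
\begin{equation}\label{eq.code}
\K(w)\le-\log\bar q(w)+2|S|\delta N+O(\log N).
\end{equation}

Now let $w=\omega_{F_n}$, and suppose that every $p_s$ represents $s$ at the position $i$. Then $i$ and the positions $p_s(i)$ are distinct, so $J_i$ has the law of $P\cap S$ when $\lhd$ is uniformly random. Moreover, $w_i=(f_i\omega)(e)$ and $w_{p_s(i)}=(f_i\omega)(s)$. The $i$-th factor therefore contributes exactly $\psi(f_i\omega)$ to the average of $-\log q_\lhd(w)$. There are at most $|S|\delta N$ other positions, and each contributes at most $L$. By Jensen's inequality,
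\[
-\log\bar q(w)\le\sum_{g\in F_n}\psi(g\omega)+L|S|\delta N.
\]
Combining this with \eqref{eq.code} and (G1) proves the claim.
\end{proof}

\subsection{Part C: necessity of tameness}

A short description of a $\mu_s$-typical word exploits the fact that each bit occurs in it twice. We show that this is possible only if the matching between the two occurrences is close to a map of small complexity.

\begin{thm}\label{thm.nec}
Let $|F_n|\to\infty$. If, for every $s\in\Gamma$, we have $\Kup(\omega)\le1$ for $\mu_s$-a.e. $\omega$, then $(F_n)$ is tame.
\end{thm}
\begin{proof}
Fix $s$, and write $F=F_n$ and $N=|F|$. For every $\eta>0$ and all large $n$,
\begin{equation}\label{eq.half}
\mu_s\{\omega:\K(\omega,F)\le(1+\eta)N\}\ge1/2.
\end{equation}
The word $\omega_F$ is uniformly distributed on a set of $2^{|F\cup sF|}$ words. So (K1) gives $|F\cup sF|\le(1+\eta)N+2$, and hence $|sF\setminus F|=o(N)$. Choose a permutation $\pi$ of $[N]$ that represents $s$ at every position $i$ with $sf_i\in F$.

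For $u\in\{0,1\}^N$ and a permutation $\sigma$ of $[N]$, let $w(u,\sigma)$ be the word whose $i$-th letter is $(u_i,u_{\sigma(i)})$. Fix a rational $\delta\in(0,1)$. Let $\mathcal L$ be the set of words of length $N$ over $\{0,1\}^2$ with complexity at most $(1+\delta/4)N$. Then
\[
|\mathcal L|\le2^{(1+\delta/4)N+1}.
\]
Call $\sigma$ \emph{cheap} if $w(u,\sigma)\in\mathcal L$ for at least half of all $u$. The word $u=\xi_F$ is uniformly distributed, and $w(\xi_F,\pi)$ differs from $\omega_F$ in at most $|sF\setminus F|=o(N)$ positions. By (K2), (K3) and \eqref{eq.half} with $\eta=\delta/8$, the permutation $\pi$ is cheap for all large $n$.

Suppose that $\sigma_1,\dots,\sigma_M$ are cheap and that any two of them differ in more than $\delta N$ positions. Each set
\[
\mathcal L_a=\mathcal L\cap\{w(u,\sigma_a):u\in\{0,1\}^N\}
\]
has at least $2^{N-1}$ elements. For $a\ne b$, a common element of $\mathcal L_a$ and $\mathcal L_b$ comes from a word $u$ that is constant on the cycles of $\sigma_a\sigma_b^{-1}$. This permutation moves more than $\delta N$ points, so it has at most $N-\delta N/2$ cycles. If $M\le2^{\delta N/2-1}$, it follows that
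\[
|\mathcal L|\ge M2^{N-1}-\binom M2\,2^{N-\delta N/2}\ge M2^{N-2},
\]
and therefore $M\le2^{\delta N/4+3}$. For large $N$ we have $2^{\delta N/4+3}+1\le2^{\delta N/2-1}$. A larger family would then contain a subfamily contradicting this bound, so $M\le2^{\delta N/4+3}$ holds without restriction.

Given $N$, an algorithm can enumerate $\mathcal L$, and hence the cheap permutations. Let it print a cheap permutation whenever that permutation differs in more than $\delta N$ positions from each one printed before. It prints at most $2^{\delta N/4+3}$ permutations, and one of them, say $p$, differs from $\pi$ in at most $\delta N$ positions. By (K2), $\K(p)\le\delta N/4+O(\log N)$, and $p$ represents $s$ at all but $\delta N+o(N)$ positions. Since $\delta$ is arbitrary, the sequence is tame.
\end{proof}

\begin{cor}\label{cor.nonam}
If $\Gamma$ is not amenable, there is no order and no sequence with $|F_n|\to\infty$ for which $\Kup$ is almost everywhere equal to an isomorphism invariant of free ergodic subshifts.
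\end{cor}
\begin{proof}
On $\{0,1\}^\Gamma$ we have $\Kup\le1$ everywhere. Such an invariant would therefore be at most $1$ for every $\mu_s$. By Theorem \ref{thm.nec} the sequence would be tame, and hence a F{\o}lner sequence.
\end{proof}

\subsection{Part D: conclusion of the proofs}

\begin{proof}[Proof of Theorem \ref{thm.crit}]
The implication (i)$\Rightarrow$(ii) follows from Theorems \ref{thm.low} and \ref{thm.up} together with Theorem \ref{thm.KS}~a). Each $\mu_s$ is ergodic with entropy $1$, so (ii) implies (iii). Theorem \ref{thm.nec} gives (iii)$\Rightarrow$(i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Take the enumeration from Theorem \ref{thm.enum}. If $\Gamma$ is amenable, the initial segments form a good tame sequence. So does every tempered F{\o}lner sequence, by Proposition \ref{pr.temp}. Thus a) and b) follow from Theorem \ref{thm.crit}.

For c), let $\phi$ be a recoding. The measure $\phi_*\mu$ defines a system isomorphic to $\bfX$. By Theorem \ref{thm.low} and Theorem \ref{thm.KS}~b),
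\[
\Klo(\phi\omega)\ge h^*(\phi_*\mu)\ge\hR(\bfX)\quad\text{a.e.}
\]
There are countably many recodings, so this holds for all of them on one set of full measure. By the first assertion of Theorem \ref{thm.up}, it remains to find recodings for which the entropy of the letter $(\phi\omega)(e)$ is arbitrarily close to $\hR(\bfX)$. This is a standard approximation argument.

Let $0<\eps<1/2$, and let $b:\Lambda^\Gamma\to\N$ label a generating partition of entropy less than $\hR(\bfX)+\eps$. Since the partition generates, there are an integer $m$, a finite set $W\subseteq\Gamma$ and a map $\tau:[m]^W\to\Lambda$ such that $b_0=\min(b,m)$ satisfies
\[
H_\mu(b_0)<\hR(\bfX)+\eps,\qquad
\mu\bigl\{\omega:\omega(e)\ne\tau\bigl((b_0(g\omega))_{g\in W}\bigr)\bigr\}<\eps.
\]
Both strict inequalities persist if $b_0$ is changed on a set of sufficiently small measure. Hence they hold for some continuous function $b_1:\Lambda^\Gamma\to[m]$ in place of $b_0$. Put $c(\omega)=\ast$ if $\omega(e)=\tau((b_1(g\omega))_{g\in W})$, and $c(\omega)=\omega(e)$ otherwise. Define
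\[
(\phi\omega)(x)=\bigl(b_1(x\omega),c(x\omega)\bigr)\qquad(x\in\Gamma).
\]
This map is continuous and equivariant. It is injective, because $\omega(x)$ is either recorded in $c(x\omega)$ or obtained by applying $\tau$ to the first components of $\phi\omega$ on $Wx$. After numbering its finite alphabet, $\phi$ is a recoding. The entropy of $(\phi\omega)(e)$ is at most
\[
\hR(\bfX)+\eps+H_2(\eps)+\eps\log|\Lambda|.
\]
Letting $\eps\to0$ proves c).
\end{proof}

\end{document}
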